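# Twisted Self-Linking Numbers: Exact Vacuum States in the Extended Loop Representation of Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** New solutions of the vacuum Wheeler–DeWitt equation are constructed in the extended loop representation. Each is built from a flat SU(2) connection on a non-simply connected space and a covariantly constant traceless symmetric tensor. The wavefunctions are finite without framing, obey the Mandelstam identities and solve the diffeomorphism constraint. They are annihilated by a gauge invariant point-split hamiltonian constraint at every value of the cutoff, with no counterterm and no renormalization. On ordinary loops they are knot invariants that detect crossing changes, so they are not superpositions of flat states. We obtain a continuum of linearly independent nondegenerate solutions on $\mathbb R^2\times S^1$ and on every knot complement, and $\lfloor (p-1)/2\rfloor$ on the lens space $L(p,q)$. A variant of the construction gives a solution on the three-torus.

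## 1 Introduction

In Ashtekar's variables [1] the constraints of general relativity are polynomial, and in the loop representation [2] their solutions are knot invariants. The first solutions were supported on nonintersecting loops and were annihilated by the determinant of the metric [3]. Brügmann, Gambini and Pullin then showed, by a formal calculation, that the second Conway coefficient $a_2$ is a nondegenerate solution [4].

Di Bartolo, Gambini and Griego developed the extended loop representation to bring such calculations under control [5]. They recovered $a_2$ and reported the third Jones coefficient as a new solution. They also found that naive point splitting leaves an anomalous term on $a_2$, which they removed with a multiplicative renormalization and a counterterm.

The third coefficient later turned out not to be a solution [6,7]. After a systematic search, Griego noted that $a_2$ was still the only known nontrivial analytic solution compatible with the Mandelstam identities [8]. The other familiar vacuum states are the flat ones, which evaluate Wilson loops on flat connections and see only homotopy classes [9]. Later work on Vassiliev invariants uses Thiemann's constraint, which is a different operator [10]. To our knowledge no further knot invariant has been shown to be a nondegenerate solution of the polynomial vacuum constraint.

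In this article we construct infinitely many, and we verify the constraints in regularized form. The main result is the following.

**Theorem.** *Let $M$ be a connected oriented three-manifold, closed or the interior of a compact manifold. Let $\alpha$ be a flat SU(2) connection with $H^2(M;\mathrm{ad}\,\alpha)=0$ and holonomy not contained in $\{\pm1\}$. Let $\Psi^{ij}$ be a traceless symmetric tensor that is covariantly constant for $\alpha$. There is a linear extended wavefunction $\psi$ with these properties.*

*(a) It is finite, without framing, on a domain containing all links and all smooth extended loops. It obeys the Mandelstam identities. The domain and $\psi$ are invariant under diffeomorphisms isotopic to the identity.*

*(b) It is annihilated by the point-split vacuum hamiltonian constraint for every regulator of section 2.2. This holds on every extended loop, including ordinary loops with arbitrary intersections.*

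*(c) Under a crossing change of a knot,*
$$\psi(\gamma_+)-\psi(\gamma_-)=\Psi^{ij}\,v^i(H_1)\,v^j(H_2),\tag{1}$$
*where $H_1,H_2$ are the holonomies of $\alpha$ along the two lobes at the crossing, and $v(H)$ is the vector part of $H$.*

Several ingredients come from earlier work. Capovilla, Jacobson and Dell observed that the classical vector and hamiltonian constraints are solved by $B_i=\Psi_{ij}E_j$ with $\Psi$ symmetric and traceless [11]. Our states realize this relation to first order in $\Psi$. Gambini and Pullin obtained $a_2$ as the leading difference between the SU(2) and abelian Chern–Simons states [12]. For abelian $\alpha$ our states can be read as the analogous difference, which is now visible at first order.

The propagator is built by the methods of Chern–Simons perturbation theory [13,14], with $\Psi$ in place of the Killing form. Knot invariants of order one in three-manifolds are well known in topology [15,16]. What is new here is that the particular invariants (1) extend to wavefunctions that solve the constraints of gravity.

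Section 2 sets up extended loops around a flat connection and the regularized constraints. The propagator is constructed in section 3. Section 4 defines the wavefunctions and proves (a) and (b). Section 5 proves (c), linear independence and nondegeneracy. Examples are worked out in section 6, and section 7 discusses the scope of the result.

## 2 Extended Loops around a Flat Connection

### 2.1 The Wilson functionals

We use $\tau_i=-i\sigma_i/2$, so that $[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$, and write an element of SU(2) as $H=h_0+2v^i(H)\tau_i$. The curvature is $F=dA+A\wedge A$, with $F_{ab}=\epsilon_{abc}B^c$. Gauge transformations act by $\delta A=d\lambda+[A,\lambda]$. The covariant derivative $D$ of $\alpha$ obeys $D^2=0$, and its cohomology is $H^p(M;\mathrm{ad}\,\alpha)$.

Put $A=\alpha+\varphi$ and pass to the universal cover, in a gauge where $\alpha$ vanishes. A Wilson loop then reads
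$$W_\gamma(\alpha+\varphi)=\sum_{n\ge0}\mathrm{Tr}\,[\varphi_{\mu_1}\cdots\varphi_{\mu_n}H_\alpha(\gamma)]\;X^{\mu_1\dots\mu_n}(\tilde\gamma).\tag{2}$$
Here $\mu=(a,x)$ is summed and integrated over, $\tilde\gamma$ is a lift of $\gamma$, and
$$X^{a_1x_1\dots a_nx_n}(\tilde\gamma)=\int_{s_1<\dots<s_n}\prod_k d\tilde\gamma^{a_k}(s_k)\,\delta(x_k-\tilde\gamma(s_k))$$
are its multitangents. Extended loops replace these by general multivector densities, subject to the differential constraint that makes the trace gauge invariant.

The wavefunctions of [5] are linear in $X$ and depend on $X$ only through this trace. We therefore regard a wavefunction as a linear functional $\psi(W)$. The Mandelstam identities are linear relations among the $W$'s, so they hold automatically.

We allow $W$ to be any smooth gauge invariant functional of $A$. Its $n$-th derivative $W_n$ at $\alpha$ is a symmetric, compactly supported distribution on $M^n$. Gauge invariance gives
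$$W_1(D\lambda)=0,\qquad W_2(\varphi,D\lambda)=-W_1([\varphi,\lambda]).\tag{3}$$
Except in section 6.3, only the Taylor coefficients at $\alpha$ are used. Thus $W$ may also be a formal series, and the convergence problems of extended holonomies [17] play no role.

### 2.2 The regularized constraints

By a partition of unity we may take the lapse to be supported in a convex coordinate patch $\mathcal U$. We split points and restore gauge invariance with holonomies, as in [18]. Let $U_{xu}$ be the adjoint parallel transport of $A$ from $u$ to $x$ along the straight segment, and let $E^a_i(u)=\delta/\delta A^i_a(u)$. Define
$$\mathcal H_fW=\int dx\,du\,dv\,dw\;f(x;u,v,w)\,\epsilon_{abc}\,\epsilon^{ijk}\,(U_{xw}B^c(w))_i\,(U_{xu}E^a(u))_j\,(U_{xv}E^b(v))_k\,W.\tag{4}$$
The derivatives act on $W$ only, which is the factor ordering of [5]. The Wheeler–DeWitt equation is $\psi(\mathcal H_fW)=0$. The determinant of the metric, $\mathcal Q_f$, is given up to normalization by (4) with $E^c(w)$ in place of $B^c(w)$.

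The regulator $f$ is any smooth function of compact support in $\mathcal U^4$ such that

- **(R1)** $f$ is symmetric in $u,v,w$;
- **(R2)** $f=0$ when $w$ lies on the segment $[x,u]$.

An isotropic example, with lapse $N$ and a bump function $b$, is
$$f=c\,\varepsilon^{-15}N(x)\,\det(u-x,v-x,w-x)^2\prod_{z=u,v,w}b(|z-x|/\varepsilon).\tag{5}$$
The constant $c$ is fixed by $\int f\,du\,dv\,dw=N(x)$. As $\varepsilon\to0$, the classical expression (4) tends to $\int N\epsilon^{ijk}F^i_{ab}E^a_jE^b_k$.

## 3 The Twisted Propagator

Consider forms on $M\times M$ with values in $su(2)\otimes su(2)$, the first factor sitting at $x$ and the second at $y$. Then $D=D_x+D_y$. For such a form $Y$ we write

- $Y^{pq}$ for its part of degree $p$ in $x$ and $q$ in $y$;
- $\sigma Y$ for the result of exchanging the two points and the two factors;
- $[Y]$ for its restriction to the diagonal $\Delta$, followed by $\tau_i\otimes\tau_j\mapsto[\tau_i,\tau_j]$.

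One has $D[Y]=[DY]$ and $[\sigma Y]=-[Y]$.

Let $W_2$ act on two-forms by $W_2(\varphi(x)\wedge\varphi'(y))=W_2(\varphi,\varphi')$, and by zero on the other bidegrees. Equation (3) becomes
$$W_2(D\eta)=W_1([\eta])\tag{6}$$
for every one-form $\eta$. Indeed, for $\eta=\varphi(x)\lambda(y)$ the left side is $-W_2(\varphi,D\lambda)=W_1([\varphi,\lambda])$. The case $\lambda(x)\varphi(y)$ is similar, and sums of such products are dense.

Choose a complete metric on $M$ with positive injectivity radius, and a global oriented orthonormal frame. For $x,y$ closer than a small distance $r$, take the geodesic running from $x$ to $y$ in unit time. Let $\xi(x,y)\in\mathbb R^3$ be its velocity at the midpoint, expressed in the frame. Then $\xi$ is odd under $x\leftrightarrow y$, and $(y,\xi)$ are coordinates near $\Delta$. Since $\alpha$ is flat, $\Psi$ extends from $\Delta$ to a covariantly constant section on this neighborhood.

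Let $\chi(\xi)$ be a radial cutoff, equal to one near the origin and supported in $|\xi|<r$. For $0<\ell\le1$ put $\chi_\ell(\xi)=\chi(\xi/\ell)$ and
$$\omega=\frac{\epsilon_{abc}\,\xi^a\,d\xi^b\wedge d\xi^c}{8\pi|\xi|^3},\qquad \Theta_\ell=-d\chi_\ell\wedge\omega=\beta_\ell(\xi)\,d\xi^1\wedge d\xi^2\wedge d\xi^3 .\tag{7}$$
The function $\beta_\ell(\xi)=\ell^{-3}\beta_1(\xi/\ell)$ is smooth and has integral one. Both forms are odd under $\sigma$.

The form $\Psi\Theta_1$ is smooth and closed on $M\times M$. By the Künneth formula its class lies in $\bigoplus_pH^p\otimes H^{3-p}$. The hypothesis $H^2=0$ removes the terms $p=1,2$.

Since $\alpha$ is not central, $H^0$ is zero or is spanned by one section $e$. The space $H^3$ vanishes unless $M$ is closed and $e$ exists. In that case it is spanned by $\nu e$, with $\nu$ a volume form. Hence
$$\Psi\Theta_1=DS+Z,\tag{8}$$
where $S$ is a smooth two-form and $Z$ is a combination of $\nu(x)\,e\otimes e$ and $\nu(y)\,e\otimes e$. By antisymmetrizing (8) we may assume $\sigma S=-S$.

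Both $\Psi$ and $e\otimes e$ are symmetric, so $D[S]=[\Psi\Theta_1]-[Z]=0$. Using $H^2=0$ again, choose a one-form $T$ on $M$ with $DT=-\frac12[S]$. The propagator with cutoff $\ell$ is the smooth two-form
$$\Omega_\ell=S+\Psi\,(\chi-\chi_\ell)\,\omega .\tag{9}$$
It equals $S$ near $\Delta$ and satisfies
$$\sigma\Omega_\ell=-\Omega_\ell,\qquad D\Omega_\ell=\Psi\Theta_\ell-Z,\qquad DT=-\tfrac12[\Omega_\ell].\tag{10}$$

## 4 The Wavefunctions

We define
$$\psi_\ell(W)=\tfrac12W_2(\Omega_\ell)+W_1(T),\qquad \psi(W)=\lim_{\ell\to0}\psi_\ell(W).\tag{11}$$
The parameter $\ell$ only serves to define the contraction with a singular propagator. It is unrelated to the regulator $f$, which stays fixed.

### 4.1 The domain

For scalar two-forms $\kappa$ supported near $\Delta$, put $W_\Psi(\kappa)=W_2(\Psi\kappa)$. Say that a kernel $K(x,y)$ is *smooth in $x$* if $x\mapsto K(x,\cdot)$ is a smooth map into the dual of $C^s$, for some fixed $s$. We call $W$ *regular* if, near $\Delta$, $W_\Psi$ is the sum of a kernel smooth in $x$ and a kernel smooth in $y$.

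For regular $W$ and a fixed smooth $\kappa$,
$$|W_\Psi(g(\xi)\,\kappa)|\le C\int|g(\xi)|\,d^3\xi\tag{12}$$
for all smooth $g$ supported close to the origin. To see this, take a kernel smooth in $x$, localize it, and expand $K=\sum_pe^{ip\cdot x}K_p(y)$. The norms $\|K_p\|$ decrease faster than any power of $|p|$. In the coordinates $(y,\xi)$,
$$K(g\kappa)=\int d^3\xi\;g(\xi)\sum_pK_p\big(e^{ip\cdot x(\cdot,\xi)}J(\cdot,\xi)\big)$$
with $J$ smooth. The $p$-th term of the sum is bounded by a constant times $(1+|p|)^s\|K_p\|$, which proves (12). The constant is uniform over bounded families of $K$ and $\kappa$.

The coefficients of $\omega$ are $O(|\xi|^{-2})$, hence integrable. By (12), the limit (11) exists for every regular $W$. The regular functionals include the following.

*Smooth extended loops.* Equation (3) forces singularities on $\Delta$ only in the part of $W_2$ that is antisymmetric in the internal indices. We call an extended loop smooth if the symmetric part is smooth near $\Delta$. For trivial $\alpha$ this property holds for the extended loops with smooth transverse parts used in [5].

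*Links.* For a product of Wilson loops along an embedded link, two nearby points of the link are joined by a short arc. In a local gauge with $\alpha=0$ the two insertions are adjacent, and
$$\Psi^{ij}\tau_i\tau_j=-\tfrac14\,\mathrm{tr}\,\Psi=0 .$$
So $W_\Psi$ vanishes near $\Delta$. This is why no framing is needed.

*Thickened loops* [6]. Average $W_\gamma$ smoothly over parallel curves filling a tube. Then $W_1$ is smooth and $W_\Psi=0$ near $\Delta$. By the chain rule, any smooth function of finitely many such averages is regular, even if the tubes overlap.

### 4.2 The diffeomorphism constraint

Let $h_t$ be an isotopy starting at the identity, generated by the vector field $n_t$, and put $W^t(A)=W(h_t^*A)$. Lift $h_t$ to $\hat h_t$ by parallel transport with $\alpha$ along the trajectories. Since $\alpha$ is flat, $\hat h_t$ preserves $\alpha$ and $\Psi$.

By gauge invariance, the derivatives of $W^t$ are those of $W$ composed with $\hat h_t^*$. So if $W$ is regular, the $W^t$ are regular with bounds uniform in $t\in[0,1]$. Moreover
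$$\frac{d}{dt}\hat h_t^*=\hat h_t^*\,(i_nD+Di_n).$$

On $M\times M$ the field $n$ acts at both points and is tangent to $\Delta$. From (3), (6) and (10),
$$\tfrac12W^t_2(Di_n\Omega_\ell)=\tfrac12W^t_1(i_n[\Omega_\ell])=-W_1^t(i_nDT),\qquad W^t_1(Di_nT)=0 .$$
Therefore
$$\frac{d}{dt}\psi_\ell(W^t)=\tfrac12W_2^t(i_nD\Omega_\ell)=\tfrac12W^t_\Psi(i_n\Theta_\ell)-\tfrac12W_2^t(i_nZ).\tag{13}$$

The last term vanishes because $i_nZ$ has no $(1,1)$ part. In the other term, the derivative $n(\xi^a)$ vanishes on $\Delta$, so it equals $c^a_b\xi^b$ with smooth $c^a_b$. Thus $i_n\Theta_\ell=\xi^b\beta_\ell(\xi)\,\kappa_b$, with smooth $\kappa_b$ independent of $\ell$.

By (12), the right side of (13) is $O(\ell)$, uniformly in $t$. Integrating in $t$ and letting $\ell\to0$ gives $\psi(W^1)=\psi(W)$. This proves (a).

### 4.3 The hamiltonian constraint

We first evaluate $\psi_\ell$ on a general insertion of the curvature. Let
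$$V(A)=\int F^i\wedge O^i(A),$$
where $O(A)$ is a smooth one-form, supported in a fixed compact set, that depends gauge covariantly on $A$. Write $O(\alpha+\varphi)=O_0+O_1(\varphi)+\cdots$. Covariance means $O_1(D\lambda)=[O_0,\lambda]$.

Let $O_1$ act on three-forms by $O_1(\zeta(x)\wedge\varphi(y))=\int\zeta^i\wedge O_1(\varphi)^i$ for two-forms $\zeta$, and by zero on the other bidegrees. Since $F=D\varphi+\varphi\wedge\varphi$, for any two-form $Y$ we have
$$V_1(T)=\int (DT)^i\wedge O_0^i,\qquad V_2(Y)=O_1\big(D_x(Y-\sigma Y)^{11}\big)+\int[Y^{11}]^i\wedge O_0^i .\tag{14}$$
Covariance, applied to products $\zeta(x)\lambda(y)$, gives
$$O_1(D_yY^{20})=-\int[Y^{20}]^i\wedge O^i_0 .$$
Now take $Y=\Omega_\ell$ and use $(D\Omega_\ell)^{21}=D_x\Omega_\ell^{11}+D_y\Omega_\ell^{20}$. We get
$$\psi_\ell(V)=O_1(D\Omega_\ell)+\int\big(DT+\tfrac12[\Omega_\ell^{11}]+[\Omega_\ell^{20}]\big)^i\wedge O_0^i .$$
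From $\sigma\Omega_\ell=-\Omega_\ell$ it follows that $[\Omega_\ell^{02}]=[\Omega_\ell^{20}]$. The parenthesis is thus $DT+\frac12[\Omega_\ell]=0$, and
$$\psi_\ell(V)=O_1(\Psi\Theta_\ell)-O_1(Z).\tag{15}$$
Here $O_1(Z)=0$, because $Z^{21}=0$. Equation (15) is the quantum version of $B=\Psi E$.

The functional $\mathcal H_fW$ has the form $V$, with
$$O^l_c(w)=\epsilon_{abc}\,\epsilon^{ijk}\int dx\,du\,dv\;f\,(U_{xw})_{il}\,(U_{xu}E^a(u))_j\,(U_{xv}E^b(v))_k\,W .\tag{16}$$
Use the gauge $\alpha=0$ on $\mathcal U$. Then $\Psi$ is a constant matrix, and
$$(U_{xu})_{jn}=\delta_{jn}+\epsilon_{jmn}\int_x^u\varphi^m+\cdots .$$
Write $\Theta_\ell^{21}=\frac12\epsilon_{cpq}\,\Theta^c_d(w,y)\,dw^p\wedge dw^q\wedge dy^d$. To obtain $O_1(\Psi\Theta_\ell)$, one varies (16) in the direction
$$\varphi^m_d(y)=\Psi^{lm}\,\Theta^c_d(w,y),$$
sums over $l,c$ and integrates over $w$. Changing variables from $w$ to $\xi$ in (7) shows that
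$$\int dw\;f(x;u,v,w)\,\Theta^c_d(w,y)\;\longrightarrow\;\delta^c_d\,f(x;u,v,y)\tag{17}$$
as $\ell\to0$. The convergence holds with all derivatives and with supports in a fixed compact set. The limit may therefore be taken inside the distributions $W_2$ and $W_3$. There are three contributions.

**1) Variation of $U_{xw}$.** This produces the factor $\epsilon_{iml}\Psi^{lm}$, which is zero because $\Psi$ is symmetric.

**2) Variation of $U_{xu}$ and $U_{xv}$.** For $U_{xu}$ the internal factor is $\Psi^{lm}\epsilon^{ljk}\epsilon_{jmn}=\Psi^{nk}$. By (17) the limit is
$$\epsilon_{abc}\int dx\,du\,dv\;\Psi^{nk}\,(W_2)^{ab}_{nk}(u,v)\,(u-x)^c\int_0^1ds\;f\big(x;u,v,x+s(u-x)\big).\tag{18}$$
This is the counterpart of the anomalous term of [5]. It vanishes by (R2). The term from $U_{xv}$ vanishes in the same way, by (R1) and (R2).

**3) Variation of $W$.** By (17) the limit is $\Psi^{lm}\epsilon^{ljk}\,t_{jkm}$, where
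$$t_{jkm}=\epsilon_{abc}\int dx\,du\,dv\,dy\;f(x;u,v,y)\,(W_3)^{abc}_{jkm}(u,v,y).$$
The symmetry of $W_3$ and (R1) make $t_{jkm}$ totally antisymmetric. So $t_{jkm}=\frac16\epsilon_{jkm}(\mathcal Q_fW)(\alpha)$.

Adding the three contributions, we conclude that
$$\psi(\mathcal H_fW)=\tfrac13\,(\mathrm{tr}\,\Psi)\,(\mathcal Q_fW)(\alpha)=0 .\tag{19}$$
No regularity of $W$ was assumed, and $f$ was held fixed.

The functional $\mathcal H_fW$ also lies in the domain of section 4.1. Put $Y=\Psi\kappa$ in (14). The bracket term and contribution 1 drop out by the symmetry of $\Psi$. In contributions 2 and 3 the point $w$ occurs only in $f$, so their kernels are smooth in $w$. Hence $\mathcal H_fW$ is regular. This completes the proof of (b).

Notice that (18) involves $W_2$ only through $W_\Psi$. For a given link, condition (R2) is therefore unnecessary once the splitting distance is small enough.

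## 5 Reduction to Ordinary Loops

### 5.1 The crossing formula

By (a), $\psi(\gamma)\equiv\psi(W_\gamma)$ is an isotopy invariant of unframed knots. It is the sum of a line integral of $T$ and a double line integral of $S+\Psi\chi\omega$.

Let a family of knots pass from $\gamma_-$ to $\gamma_+$ through a transverse double point. All contributions are continuous along the family, except that of $\Psi\omega$ with one point on each of the two crossing arcs. The map $\xi$ sends these pairs of points to a small disc that sweeps through the origin. The $(1,1)$ part of $\omega$ is the Gauss linking form, and its integral jumps by $+1$.

The internal factor on these arcs is the constant $\Psi^{ij}\,\mathrm{Tr}(\tau_iH_1\tau_jH_2)$. Its terms with two or three $\tau$'s vanish because $\Psi$ is traceless and symmetric. For the remaining term we use
$$\mathrm{Tr}(\tau_i\tau_k\tau_j\tau_l)=\tfrac18(\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk})$$
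and find
$$\Psi^{ij}\,\mathrm{Tr}(\tau_iH_1\tau_jH_2)=\Psi^{ij}v^i(H_1)\,v^j(H_2).\tag{20}$$
This proves (c).

Since $\mathrm{Tr}(\tau_iH)=-v^i(H)$, formula (1) also holds for a crossing between the components of a two-component link, with $H_1,H_2$ their holonomies. It further shows that the auxiliary choices of section 3 affect $\psi(\gamma)$ only by a homotopy invariant.

### 5.2 Linear independence

Let $P_\alpha\subset\mathbb R^3$ be the span of the vector parts of the holonomies of $\alpha$ at a base point. It is a line if $\alpha$ is abelian, and all of $\mathbb R^3$ if $\alpha$ is irreducible. Call the pair $(\alpha,\Psi)$ *effective* if $\Psi$ is nonzero as a bilinear form on $P_\alpha$.

*States of effective pairs with inequivalent connections $\alpha_r$ are linearly independent, even modulo homotopy invariants.*

Indeed, suppose a finite sum $\sum_rc_r\psi_r$ is a homotopy invariant of knots. Any two elements $g_1,g_2\in\pi_1(M)$ occur as the lobes of a curve with one double point. By (1),
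$$\sum_rc_r\,\Psi_r^{ij}\,v_r^i(g_1)\,v_r^j(g_2)=0\qquad\text{for all }g_1,g_2,$$
where $v_r(g)$ is the vector part of the holonomy of $\alpha_r$.

For irreducible $\alpha_r$, the $v_r^i$ are three independent combinations of its matrix elements. For abelian $\alpha_r$, the single component is proportional to the difference of two distinct, mutually inverse characters. Matrix elements of inequivalent irreducible representations are linearly independent functions on the group. Hence $c_r\Psi_r$ vanishes on $P_{\alpha_r}$, and every $c_r$ is zero.

The same argument applies to several tensors with the same $\alpha$, provided their restrictions to $P_\alpha$ are independent.

In particular, no nontrivial combination of these states is a superposition of flat states. They also differ from any extension of $a_2$ to $M$, because (1) vanishes for knots inside a ball.

### 5.3 Nondegeneracy

*The determinant of the metric does not annihilate the state of an effective pair.*

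For disjoint knots $\gamma,\gamma'$ put
$$L=\big(W_\gamma-W_\gamma(\alpha)\big)\big(W_{\gamma'}-W_{\gamma'}(\alpha)\big).$$
A crossing change between the two components changes $\psi(L)$ by the right side of (1). We can therefore choose the link so that $\psi(L)\neq0$.

Take $\mathcal U$ disjoint from the link, and $f$ with $\int f\ne0$. For any $W'$ we have $\mathcal Q_f(LW')=L\,\mathcal Q_fW'$. Since $L$ vanishes to second order at $\alpha$,
$$\psi\big(\mathcal Q_f(LW')\big)=\psi(L)\,(\mathcal Q_fW')(\alpha).$$

Let $A^{\rm rad}$ be the connection in the radial gauge on $\mathcal U$. Let $Y_1,Y_2,Y_3$ be divergence-free fields of compact support in $\mathcal U$, equal to the coordinate vector fields where $f$ is supported. The functional
$$W'=\det\Big(\int Y_k^a\,(A^{\rm rad})^i_a\Big)_{k,i}$$
is gauge invariant, because $A^{\rm rad}$ transforms by a constant rotation. Its entries are $\int Y_k^a\varphi^i_a+O(\varphi^2)$. Hence $(\mathcal Q_fW')(\alpha)=36\int f\neq0$, as required.

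## 6 Explicit Solutions

### 6.1 Spherical spaces and knot complements

A real, nonzero, traceless symmetric $3\times3$ matrix has a simple eigenvalue. It can be covariantly constant only if the holonomy preserves an axis, so $\alpha$ must be abelian or of binary dihedral type. Conversely, for such a noncentral connection,
$$\Psi=\mathrm{diag}(-\tfrac12,-\tfrac12,1)\tag{21}$$
gives an effective pair. The third direction is taken along the preserved axis, which in the abelian case is the axis of rotation.

On a spherical space form $S^3/\Gamma$ the condition $H^2=0$ always holds, since the twisted cohomology is the $\Gamma$-invariant part of $H^2(S^3)\otimes su(2)$.

On $L(p,q)$ the connections with generating holonomy $\exp(4\pi k\tau_3/p)$, $0<k<p/2$, are noncentral and inequivalent. They give $\lfloor(p-1)/2\rfloor$ independent nondegenerate solutions. On the quotient by the quaternion group $Q_8$, the irreducible connection preserves every diagonal $\Psi$, which gives two.

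On the complement of a knot in $S^3$, take the abelian connection with meridian holonomy $\exp(2\theta\tau_3)$, $0<\theta<\pi$. The untwisted $H^2$ vanishes. The twisted part vanishes unless $e^{2i\theta}$ is a root of the Alexander polynomial. All but finitely many $\theta$ therefore give solutions, and these are linearly independent.

An open handlebody of positive genus retracts to a graph, so $H^2=0$ and it also carries a continuum of solutions. Finally, a solution on $M$ restricts to one on any open subset. This covers punctured spherical space forms, and $\Sigma\times\mathbb R$ for closed oriented surfaces $\Sigma$ of positive genus.

### 6.2 The cylinder

Let $M=\mathbb R^2\times S^1$, with $z\sim z+1$. Take $\alpha=2\theta\tau_3\,dz$ with $0<\theta<\pi$, and $\Psi$ as in (21). Let $R$ be the adjoint action of $\exp(2\theta\tau_3)$. On the cover $\mathbb R^3$, the propagator is given by the method of images:
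$$S+\Psi\chi\omega=\sum_{k\in\mathbb Z}(1\otimes R^k)\Psi\;\,\omega(y-k\hat z-x).$$
The terms are $O(k^{-2})$, so the sum converges locally uniformly with all derivatives. The form $S$ is a pullback by $y-x$, so $[S]=0$ and we may take $T=0$.

For a knot of winding number $m$, equations (2), (11) and (20) give
$$\psi_\theta(\gamma)=\frac1{4\pi}\sum_{k\in\mathbb Z}\sin(k\theta)\,\sin\big((m-k)\theta\big)\;\epsilon_{abc}\,\frac{(x-y+k\hat z)^c}{|x-y+k\hat z|^3}\;X^{ax\,by}(\tilde\gamma).\tag{22}$$
The terms $k=0$ and $k=m$, which would require a framing, have coefficient zero. For $m=0$ the lift is closed, and (22) reduces to ordinary linking numbers:
$$\psi_\theta(\gamma)=-\sum_{k\ge1}\sin^2(k\theta)\;\mathrm{lk}(\tilde\gamma,\tilde\gamma+k\hat z).$$

### 6.3 The three-torus

On $M=\mathbb R^3/\mathbb Z^3$ the condition $H^2=0$ fails. The obstruction turns out to be a total derivative along the family of flat connections, and averaging removes it.

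Take $\alpha_\theta=2\theta_a\,dx^a\,\tau_3$ with $\theta\in[0,2\pi]^3$, and $\Psi$ as in (21). With $\tau_\pm=(\tau_1\pm i\tau_2)/\sqrt2$, the form $\Psi\Theta_1$ has components along $\tau_3\otimes\tau_3$ and $\tau_\pm\otimes\tau_\mp$. These depend only on $\xi=y-x$, and $D$ acts on them as $d$ and $d\pm2i\,\theta\cdot d\xi\wedge$ respectively.

Equation (8) can then be solved by Fourier series in $\xi$. Only the zero mode of the first component is left over:
$$Z=\tau_3\otimes\tau_3\;d\xi^1\wedge d\xi^2\wedge d\xi^3 .$$
The charged modes have denominators $|2\pi k\pm2\theta|$. So every $C^s$ norm of $S$ is $O(1/\mathrm{dist}(\theta,\pi\mathbb Z^3))$, which is integrable in $\theta$. Again $[S]=0$, and (10) holds with $T=0$.

Define $\bar\psi=(2\pi)^{-3}\int d^3\theta\;\psi_\theta$ on those $W$ that are regular uniformly in $\theta$. They include links, thickened loops and all $\mathcal H_fW$.

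The derivations of (13) and (15) used only (10). The terms containing $\Theta_\ell$ are treated as before, with bounds uniform in $\theta$. The terms containing $Z$ no longer vanish. Since $\partial\alpha_\theta/\partial\theta_a=2\tau_3\,dx^a$, they are
$$O_1(Z)=\frac12\frac{\partial}{\partial\theta_c}\int d^3w\;O^3_c(w)\Big|_{A=\alpha_\theta},\qquad W^t_2(i_nZ)\;\propto\;\frac{\partial}{\partial\theta_a}\,W^t_1\big(\tau_3\,\epsilon_{abc}\,n^b\,dx^c\big).$$
A shift of $\theta_a$ by $2\pi$ is a gauge transformation that fixes $\tau_3$. Both expressions are thus derivatives of smooth periodic functions, and their averages vanish.

We conclude that $\bar\psi$ solves both constraints. For lobes with homology classes $m_1,m_2\in\mathbb Z^3$, the average of (1) is
$$\bar\psi(\gamma_+)-\bar\psi(\gamma_-)=\tfrac12\big(\delta_{m_1,m_2}-\delta_{m_1,-m_2}\big).$$
So this solution is not a superposition of flat states either.

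## 7 Conclusions

The extended loop representation contains infinitely many linearly independent, nondegenerate vacuum states that detect knotting. They need no framing, even on ordinary links, and their diffeomorphism invariance holds on a domain defined without a background metric.

The hamiltonian constraint annihilates them before the regulator is removed, for all regulators obeying (R1) and (R2) and in any coordinates. Since (19) holds for every $W$, all products of regularized hamiltonian constraints annihilate them as well.

The construction has definite limits. It needs a noncentral flat connection, so it gives no new state on $\mathbb R^3$ or $S^3$. We have not shown that the same regulators annihilate $a_2$, which contains two propagators and a cubic vertex. Invariance has been proved for diffeomorphisms isotopic to the identity, which include all those generated by the constraint. As in [5], the reality conditions and the physical inner product are not addressed.

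## References

[1] A. Ashtekar, Phys. Rev. Lett. 57 (1986) 2244.

[2] C. Rovelli and L. Smolin, Nucl. Phys. B331 (1990) 80.

[3] B. Brügmann and J. Pullin, Nucl. Phys. B363 (1991) 221.

[4] B. Brügmann, R. Gambini and J. Pullin, Phys. Rev. Lett. 68 (1992) 431.

[5] C. Di Bartolo, R. Gambini and J. Griego, *The extended loop representation of quantum gravity*, gr-qc/9406039.

[6] C. Di Bartolo, R. Gambini, J. Griego and J. Pullin, *The space of states of quantum gravity in terms of loops and extended loops: some remarks*, gr-qc/9503059.

[7] J. Griego, *Is the third coefficient of the Jones knot polynomial a quantum state of gravity?*, gr-qc/9510051.

[8] J. Griego, *Extended knots and the space of states of quantum gravity*, gr-qc/9601007.

[9] K. Ezawa, *Nonperturbative solutions for canonical quantum gravity: an overview*, gr-qc/9601050.

[10] C. Di Bartolo, R. Gambini, J. Griego and J. Pullin, *Canonical quantum gravity in the Vassiliev invariants arena: II*, gr-qc/9911010; T. Thiemann, Class. Quantum Grav. 15 (1998) 839.

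[11] R. Capovilla, T. Jacobson and J. Dell, Phys. Rev. Lett. 63 (1989) 2325.

[12] R. Gambini and J. Pullin, *The Gauss linking number in quantum gravity*, gr-qc/9310025.

[13] S. Axelrod and I. M. Singer, *Chern–Simons perturbation theory*, hep-th/9110056.

[14] R. Bott and A. S. Cattaneo, J. Diff. Geom. 53 (1999) 1; A. S. Cattaneo and T. Shimizu, Quantum Topol. 12 (2021) 111.

[15] T. Fiedler, *A small state sum for knots*, Topology 32 (1993) 281.

[16] P. Kirk and C. Livingston, *Type 1 knot invariants in 3-manifolds*, Pacific J. Math. 183 (1998) 305.

[17] T. Schilling, *Non-covariance of the generalized holonomies: examples*, gr-qc/9503064.

[18] T. Jacobson and L. Smolin, Nucl. Phys. B299 (1988) 295.
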